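\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}

\title{Frostman's lemma for nonconcentration functionals: failure for affine measure and a sharp logarithmic substitute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Frostman's lemma is shown to fail for D.~Oberlin's affine Hausdorff measure. In every dimension $n\geq5$ and for all small exponents, there is a compact set of infinite affine measure which supports no nonzero measure satisfying the corresponding affine curvature condition. This answers negatively a question of Gressman on the comparability of weighted and unweighted $\Phi$-Hausdorff measures. For every polynomial $\Phi$ and every Borel set, the lemma becomes true once the gauge is corrected by any power greater than one of a logarithm. In general no power less than one suffices.
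\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}
Let $\Phi:(\R^n)^k\to\R^m$ be a polynomial which vanishes to order $q\geq1$ on the diagonal. For $A\subset\R^n$ put
\[ \cS(A):=\sup_{x_1,\ldots,x_k\in A}|\Phi(x_1,\ldots,x_k)|. \]
A nonzero finite Borel measure $\mu$ will be called \emph{$\sigma$-Frostman} when
\begin{equation}\label{frost}
\mu(A)\leq \cS(A)^\sigma\qquad\text{for all Borel sets }A.
\end{equation}
Gressman \cite{G} showed that these nonconcentration inequalities lead to $L^p$-improving estimates for Radon-like operators. To decide which sets carry such measures, he introduced the $\Phi$-Hausdorff measure $\cH^\sigma_\Phi$ and its weighted version $\lambda^\sigma_\Phi$. It will be useful to allow a logarithm in the first of these. For $\sigma>0$ and $a\geq0$, let $h_{\sigma,a}(r):=r^\sigma(\log(e+1/r))^{-a}$, with $h_{\sigma,a}(0):=0$, and set
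\begin{align*}
\cH^{\sigma,a}_\Phi(E)&:=\lim_{\delta\to0^+}\inf\Big\{\sum_i h_{\sigma,a}(\cS(A_i)) : E\subset\bigcup_iA_i\Big\},\\
\lambda^\sigma_\Phi(E)&:=\lim_{\delta\to0^+}\inf\Big\{\sum_i c_i\cS(A_i)^\sigma : \chi_E\leq\sum_ic_i\chi_{A_i},\ c_i\geq0\Big\},
\end{align*}
where every $A_i$ has diameter at most $\delta$. Write $\cH^\sigma_\Phi:=\cH^{\sigma,0}_\Phi$.

Every $\sigma$-Frostman measure satisfies $\mu\leq\lambda^\sigma_\Phi\leq\cH^\sigma_\Phi$. Adapting an argument of Howroyd \cite{How}, Gressman proved \cite[Lemma 2]{G} that for compact $K$,
\begin{equation}\label{GF}
K\text{ carries a $\sigma$-Frostman measure}\quad\Longleftrightarrow\quad\lambda^\sigma_\Phi(K)>0.
\end{equation}
A true Frostman lemma would have $\cH^\sigma_\Phi$ on the right. The two measures are comparable when $\sigma\geq n/q$ \cite[Section 4]{G}. Whether they are comparable for $\sigma<n/q$, which is the range containing all fractal examples, is left open in \cite[Section 3.2]{G}.

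The case of greatest interest in harmonic analysis is
\begin{equation}\label{aff}
\Phi(x_0,\ldots,x_n)=\det(x_1-x_0,\ldots,x_n-x_0).
\end{equation}
Here $\cS(A)$ is comparable to the volume of the convex hull of $A$. Up to constants, $\cH^\sigma_\Phi$ is then Oberlin's affine measure of dimension $n\sigma$ \cite{O}, and \eqref{frost} is his affine curvature condition: $\mu(R)\lesssim|R|^\sigma$ for all boxes $R$ of arbitrary orientation. Comparability fails already in this case.

\begin{theorem}\label{affthm}
Let $\Phi$ be given by \eqref{aff}, where $n\geq5$, and let $0<\sigma<\frac{2}{n^2(n+1)}$. There is a compact set $E\subset\R^n$ with
\[ \cH^\sigma_\Phi(E)=\infty\qquad\text{and}\qquad\lambda^\sigma_\Phi(E)=0. \]
In particular, no nonzero measure on $E$ satisfies the affine curvature condition with exponent $\sigma$.
\end{theorem}

The next two theorems determine how large the failure can be for general $\Phi$. The first applies to Borel sets as well as compact ones.

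\begin{theorem}\label{logthm}
Let $\Phi$ be any polynomial as above, and let $\sigma>0$ and $a>1$. If $E$ is a Borel set with $\cH^{\sigma,a}_\Phi(E)>0$, then some compact subset of $E$ carries a $\sigma$-Frostman measure.
\end{theorem}

\begin{theorem}\label{sharpthm}
Let $0<\sigma<1$, and on $\R^3\times\R^3$ let
\[ \Phi((x,y,z),(x',y',z')):=\big((x-x')(y-y'),\,z-z'\big). \]
There is a compact $E\subset\R^3$ such that $\lambda^\sigma_\Phi(E)=0$ and $\cH^{\sigma,a}_\Phi(E)=\infty$ for every $0\leq a<1$.
\end{theorem}

A logarithm does not affect dimension, so Theorem \ref{logthm} and the inequality $\mu\leq\cH^\sigma_\Phi$ give the following, with the convention $\sup\emptyset=0$.

\begin{corollary}\label{dimcor}
For every $\Phi$ and every Borel set $E$,
\[ \inf\{\sigma:\cH^\sigma_\Phi(E)=0\}=\sup\{\sigma:E\text{ carries a $\sigma$-Frostman measure}\}. \]
\end{corollary}

These results are measure-theoretic. They do not address the harder question of when the affine curvature condition implies convolution or Fourier restriction estimates. Theorem \ref{affthm} leaves open the dimensions $2,3,4$ and larger $\sigma$, and the case $a=1$ is not decided.

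\subsection{Examples and earlier work}
{\bf Example 1 (Hausdorff measure).} For $\Phi(x,y)=x-y$, the weighted and unweighted measures coincide \cite[2.10.24]{F}, and \eqref{GF} is the classical Frostman lemma. The proof uses a Vitali-type covering property which boxes of arbitrary eccentricity do not have.

{\bf Example 2 (Affine measure).} Oberlin \cite{O} showed that convolution and restriction estimates force the affine curvature condition, and hence positive affine measure. Gressman \cite{G2} studied the condition on submanifolds at the critical exponent. Corollary \ref{dimcor} shows that for an arbitrary Borel set, affine dimension determines the supremum of the available exponents. Theorem \ref{affthm} shows that positive affine measure need not supply a measure at the exponent itself.

{\bf Example 3 (Finite set systems).} The finite analogue of the problem is to compare the covering number of a hypergraph with its fractional covering number. The ratio is at most logarithmic \cite{L}, and Theorem \ref{logthm} is a multiscale version of this fact. Geometric examples with unbounded ratio come from the theory of $\varepsilon$-nets. They are due to Alon \cite{A}, Balogh and Solymosi \cite{BS}, and Hoshen and Samotij \cite{HS} for lines, and to Pach and Tardos \cite{PT} for rectangles. Theorem \ref{affthm} is inspired by the first group of examples, and Theorem \ref{sharpthm} uses a variant of the Pach--Tardos configuration. Those results cannot simply be quoted here, because a cover may use sets of every shape and size, including very cheap sets which cover one point of the configuration or only a part of one.

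\subsection{Structure of the paper}
Section \ref{linesec} proves a robust covering lemma for lines. Section \ref{affsec} moves it to the Veronese surface in $\R^5$ and iterates it to prove Theorem \ref{affthm}. Sections \ref{logsec} and \ref{sharpsec} prove Theorems \ref{logthm} and \ref{sharpthm}, and each can be read on its own. Section \ref{radonsec} restates the results for Radon-like operators. Throughout, $|\cdot|$ applied to a set denotes Lebesgue measure or cardinality.

\section{A covering lemma for lines}\label{linesec}
A \emph{direction} is a primitive vector $w\in\Z^2$, with one representative fixed from each pair $\pm w$. Write $\ell_w(x):=w_2x_1-w_1x_2$. In this section $\ell_w$ is regarded as a map from $\Z_N^2$ to $\Z_N$.

The lemma below marks a small proportion $p$ of the lines in each direction. It says that however a small total weight is placed on lines, a positive proportion of points lie on many marked lines and on no heavy line. It is important that the proportion $c$ does not depend on $\cW$.

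\begin{lemma}\label{lines}
Let $\cV\subset\cW$ be finite sets of directions, and let $0<\varepsilon<1/100$ and $1/|\cV|\leq p<1$. Put $c:=\frac18(p/2)^{|\cV|}$. For every sufficiently large prime $N$ there is $A\subset\Z_N$ with $|A|\leq2pN$ and the following property. Suppose that $b_w:\Z_N\to[0,\infty)$, $w\in\cW$, satisfy $\sum_w\sum_yb_w(y)\leq\varepsilon N$. Then for at least $cN^2$ points $x\in\Z_N^2$ there is a set $\cV_x\subset\cV$ with $|\cV_x|\geq|\cV|/2$ such that
\begin{gather}
\ell_v(x)\in A\quad\text{and}\quad b_v(\ell_v(x))\leq\frac1{p|\cV|}\qquad\text{for all }v\in\cV_x,\label{good1}\\
\sum_{w\in\cW\setminus\cV_x}b_w(\ell_w(x))\leq12\varepsilon.\label{good2}
\end{gather}
\end{lemma}

\begin{proof}
Here $o(1)$ tends to zero as $N\to\infty$, uniformly in the functions $b_w$.

\emph{Choice of $A$.} For $v\in\cW$, call $F:\Z_N\to[0,1]$ a \emph{$v$-test} if
\[ F(y)=\E\Big[\prod_{w\in\cW\setminus\{v\}}f_w(\ell_w(x))\ \Big|\ \ell_v(x)=y\Big] \]
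for some $f_w:\Z_N\to[0,1]$, where $x$ is uniform in $\Z_N^2$. For large $N$ the forms $\ell_w$ are pairwise linearly independent. The generalized von Neumann inequality \cite[Theorem 2.3]{GW} therefore gives
\[ |\E_y(\chi_A(y)-p)F(y)|\leq\|\chi_A-p\|_{U^s},\qquad s:=|\cW|, \]
for every $v$-test $F$, where $U^s$ is the Gowers norm.

If each element is put in $A$ independently with probability $p$, then the expectation of $\|\chi_A-p\|_{U^s}^{2^s}$ is $O_s(1/N)$, since only parallelepipeds with a repeated vertex contribute. Fix $A$ with $\|\chi_A-p\|_{U^s}=o(1)$. Taking $F=1$ shows that $|A|\leq2pN$.

The fiber of $\ell_v$ through $x$ is $x+\Z_Nv$. Hence the product of the $v$-tests built from $(f_w)$ and $(f'_w)$ is the average over $t\in\Z_N$ of the $v$-tests built from $f_w(\cdot)f'_w(\cdot+t\ell_w(v))$. The closed convex hull $\mathcal T_v$ of the $v$-tests and their negatives is thus closed under multiplication. By polynomial approximation, for every fixed continuous function $M$ on $[-1,1]^J$,
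\begin{equation}\label{orth}
\sup_{\Psi_1,\ldots,\Psi_J\in\mathcal T_v}\big|\E_y(\chi_A(y)-p)M(\Psi_1(y),\ldots,\Psi_J(y))\big|=o(1).
\end{equation}

\emph{An independent model.} This step is a colored form of the dense model theorem of Green and Tao \cite{GT}, proved by the duality argument of \cite{Gow,RTTV}. Let $\beta_w(y)$ be $\min(b_w(y),1)$ rounded up to a multiple of $\varepsilon/|\cW|$. Give the line $\{\ell_w=y\}$ the color $(\chi_A(y),\beta_w(y))$. The colors lie in a finite set $\mathcal C=\mathcal C_0\cup\mathcal C_1$ independent of $N$, where the subscript is the first coordinate. Let $e_w(y)\in\R^{\mathcal C}$ be the indicator vector of the color. Let $\Delta$ be the set of probability vectors on $\mathcal C$ which give mass exactly $p$ to $\mathcal C_1$.

For each $v\in\cW$ there is a map $Q_v:\Z_N\to\Delta$ with
\begin{equation}\label{model}
\sup_{\Psi\in(\mathcal T_v)^{\mathcal C}}\E_y\langle e_v(y)-Q_v(y),\Psi(y)\rangle=o(1).
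\end{equation}
Indeed, by the minimax theorem it is enough to find $Q_v$ after $\Psi$ is given. Let $M_i(y)$ be the largest coordinate of $\Psi(y)$ indexed by $\mathcal C_i$, and choose $Q_v(y)$ so that $\langle Q_v,\Psi\rangle=pM_1+(1-p)M_0$. Then
\[ \langle e_v-Q_v,\Psi\rangle\leq(\chi_A-p)(M_1-M_0), \]
and \eqref{orth} applies.

Now compare two random elements of $\mathcal C^{\cW}$. The first lists the true colors of the lines through a uniform point $x$. For the second, choose $x$ uniformly and then draw the colors independently from the distributions $Q_w(\ell_w(x))$. The probability of a given color pattern is an average over $x$ of a product of $[0,1]$-valued factors, one for each direction. Replacing the factors one at a time and using \eqref{model} shows that the two laws differ by $o(1)$ in total variation.

\emph{Counting in the model.} Write $\beta_w$ for the second coordinate of the $w$-th color. The true mean of $\sum_w\beta_w$ is at most $2\varepsilon$, so its mean in the model is at most $3\varepsilon$. Let $m_w(x)$ be the conditional mean of $\beta_w$ in the model. At least half of all $x$ satisfy $\sum_wm_w(x)\leq6\varepsilon$. For such $x$, the set
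\[ \cV':=\{v\in\cV:m_v(x)\leq12\varepsilon/|\cV|\} \]
contains at least half of $\cV$. By Markov's inequality, for each $v\in\cV'$ there is conditional probability at least $p/2$ that the $v$-th color lies in $\mathcal C_1$ and $\beta_v\leq24\varepsilon/(p|\cV|)$. There is also conditional probability at least $1/2$ that $\sum_{w\notin\cV'}\beta_w\leq12\varepsilon$. These events are conditionally independent.

Consequently the set of color patterns for which some $\cV'$ of size at least $|\cV|/2$ has these properties has model probability at least $2c$. Its true probability is at least $c$. In every such pattern all $\beta_w$ are less than $1$, so $b_w\leq\beta_w$, and \eqref{good1} and \eqref{good2} follow.
\end{proof}

\section{Proof of Theorem \ref{affthm}}\label{affsec}
Implicit constants in this section depend only on $n$. Let $Q:=[0,1]^n$ and $\theta:=2/(n(n+1))$. The hypotheses give
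\[ \theta/\sigma>n\geq5\qquad\text{and}\qquad\sigma<1/75. \]
For a finite family $\cK$ of compact convex sets and an axis-parallel box $B$, put
\[ \|\cK\|_{B,s}:=\sum_{W\in\cK}\Big(\frac{|W\cap B|}{|B|}\Big)^s. \]
The \emph{cost} of a weighted cover $\sum c_i\chi_{W_i}$ by convex sets is $\sum c_i|W_i|^\sigma$. The set $E$ is built by alternating two substitutions.

\subsection{Cubes on the moment curve}
\begin{lemma}\label{moment}
There is $\kappa=\kappa(n)\in(0,1)$ such that for all $G,t>0$ there is a finite family $\cB$ of closed axis-parallel cubes in $Q$, of side at most $1/2$, for which:
\begin{enumerate}
\item $\sum_{B\in\cB}|B|^\sigma=2nG/t$;
\item if $\|\cK\|_{Q,\sigma}\leq G$ and $\|\cK\|_{Q,\theta}\leq\kappa$, then $\|\cK\|_{B,\sigma}\leq t$ for some $B\in\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a large integer and define $r$ by $Mr^{n\sigma}=2nG/t$. Take the cubes $\Gamma(i/M)+[0,r]^n$, $0\leq i<M$, where $\Gamma(s):=(s,\ldots,s^n)$. Since $n\sigma<\theta$, one has $r=o(M^{-1/\theta})$ as $M\to\infty$.

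It may be assumed that each $W\in\cK$ lies in $Q$. If $W$ meets $m\geq n+1$ cubes, then $n+1$ of them have indices separated by at least $m/(2n)$. The Vandermonde formula gives $|W|\gtrsim(m/M)^{1/\theta}$, since the error $O(r)$ is negligible. Thus $m\lesssim M|W|^\theta$. If $\kappa$ is small, at least $M/2$ cubes meet no such $W$. Every other $W$ meets at most $n$ cubes, so the sum of $\|\cK\|_{B,\sigma}$ over these remaining cubes is at most $nGr^{-n\sigma}=Mt/2$.
\end{proof}

\subsection{Boxes on the Veronese surface}
\begin{lemma}\label{veronese}
For every $\eta>0$ there are $t,G'>0$ and a finite family $\cB$ of closed axis-parallel boxes in $Q$ for which:
\begin{enumerate}
\item $\bigcup\cB$ has a weighted cover by convex subsets of $Q$ of cost at most $\eta t$;
\item if $\|\cK\|_{Q,\sigma}\leq t$, then some $B\in\cB$ has $\|\cK\|_{B,\sigma}\leq G'$ and $\|\cK\|_{B,\theta}\leq\kappa$.
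\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varepsilon:=\kappa/100$. Choose, in this order, a small $\varepsilon_1=\varepsilon_1(n)>0$, large integers $H$ and $L$, and a large prime $N$.

Let $\cV$ be the set of coprime pairs in $\{1,\ldots,H\}^2$, so that $H^2/2\leq|\cV|\leq H^2$, and put $p:=H^{1/2}/|\cV|$. Let $\cW$ consist of all directions with $\|w\|_\infty\leq L$. Take $A$ and $c$ from Lemma \ref{lines}, noting that $c$ depends only on $H$. Set
\[ M:=LN,\qquad\rho:=M^{-2/(5\sigma)},\qquad t:=\varepsilon_1M\rho^{3\sigma}. \]
For $x$ in the grid $\Lambda:=\{0,\ldots,M-1\}^2$, define
\begin{gather*}
\gamma(x):=\Big(\frac{x_1}M,\frac{x_2}M,\frac{x_1^2}{M^2},\frac{x_1x_2}{M^2},\frac{x_2^2}{M^2}\Big),\\
B_x:=(\gamma(x)+[0,\rho]^5)\times[0,1]^{n-5}.
\end{gather*}
The family $\cB$ consists of those $B_x$ for which $\ell_v(x)\bmod N$ belongs to $A$ for at least half of the $v\in\cV$.

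\emph{The weighted cover.} For $v\in\cV$, the integer values of $\ell_v$ on $\Lambda$ lie in an interval of length $2HM$, and $O(pHM)$ of them reduce to $A$. The image under $\gamma$ of a line lies in a two-dimensional plane. The boxes $B_x$ belonging to one line therefore lie in a convex subset of $Q$ of volume $O(\rho^3)$. Giving weight $2/|\cV|$ to the set of each marked line covers $\bigcup\cB$ at cost
\[ \lesssim pHM\rho^{3\sigma}\lesssim H^{-1/2}t/\varepsilon_1. \]
This proves the first assertion when $H$ is large.

\emph{A volume estimate.} Suppose $\|\cK\|_{Q,\sigma}\leq t$. It may be assumed that each $W\in\cK$ lies in $Q$ and has positive volume. Put
\begin{gather*}
X(W):=\{x\in\Lambda:W\cap B_x\neq\emptyset\},\\
\varphi_x(W):=(|W\cap B_x|/|B_x|)^\sigma,\qquad u(W):=|W|^\sigma\rho^{-3\sigma}.
\end{gather*}
Then $\sum_Wu(W)\leq\varepsilon_1M$. If $\gamma(X(W))$ contains the vertices of a $j$-simplex of $j$-dimensional volume $V>0$, then $V\gtrsim M^{-2j}$ by integrality, and
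\begin{equation}\label{vol}
\varphi_x(W)\lesssim u(W)\,M^{2(2-j)/5}\,V^{-\sigma}\qquad\text{for all }x\in\Lambda.
\end{equation}

To prove \eqref{vol}, let $\overline W$ be the projection of $W$ to $\R^5$. By John's theorem it lies in a box with sides $w_1\geq\cdots\geq w_5$ and volume $\lesssim|\overline W|$. Since $\rho\leq M^{-30}$, the set $\overline W$ contains a $j$-simplex of volume at least $V/2$, so $w_1\cdots w_j\gtrsim V$. A cube of side $\rho$ thus meets $\overline W$ in volume
\[ \lesssim\rho^jw_{j+1}\cdots w_5\lesssim|\overline W|\rho^j/V. \]
By convexity, every fiber of $W$ over $\overline W$ has measure $\lesssim|W|/|\overline W|$. Hence $|W\cap B_x|\lesssim|W|\rho^j/V$, which is \eqref{vol}.

\emph{Inefficient sets.} Call $W$ \emph{long} if $X(W)$ is collinear and has more than $N$ points. Every other $W$ satisfies
\begin{equation}\label{short}
\sum_{x\in\Lambda}\varphi_x(W)\lesssim u(W)\,M\,(M^{-1/15}+L^{-1/2}).
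\end{equation}
There are four cases.
\begin{itemize}
\item If $|X(W)|\leq3$, the trivial bound $|W\cap B_x|\leq|W|$ shows that the sum is at most $3u(W)M^{4/5}$.
\item If $\gamma(X(W))$ affinely spans $\R^5$, then \eqref{vol} with $j=5$ bounds the sum by $O(u(W)M^{4/5+10\sigma})$.
\item If the span has dimension $3$ or $4$, then $X(W)$ lies on a conic, so $|X(W)|\leq2M$. Now \eqref{vol} with $j=3$ gives $O(u(W)M^{3/5+6\sigma})$.
\item Otherwise $m:=|X(W)|\geq4$ and the span has dimension at most $2$. Four points which are not all collinear impose independent conditions on conics, so $X(W)$ is collinear and $m\leq N$. Three collinear points at mutual distances at least $D$ are mapped by $\gamma$ to a triangle of area $\gtrsim(D/M)^3$. Taking $D\gtrsim m$ bounds the sum by a multiple of $u(W)m(M/m)^{3\sigma}\leq u(W)ML^{-1/2}$.
\end{itemize}

\emph{Long sets.} Divide $\Lambda$ into $L^2$ squares $\Omega$ of side $N$. If $W$ is long, the direction of $X(W)$ belongs to $\cW$. Suppose that $X(W)$ meets $\nu$ squares, so that $\nu\lesssim L$. Then $X(W)$ contains three points at mutual distances $\gtrsim\nu N$; for bounded $\nu$ this follows from $|X(W)|>N$. By \eqref{vol} with $j=2$,
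\begin{equation}\label{long}
\sum_\Omega\max_{x\in\Omega}\varphi_x(W)\lesssim u(W)\,\nu\,(L/\nu)^{3\sigma}\lesssim u(W)L.
\end{equation}
Sum \eqref{short} and \eqref{long} over $W$ and average over the squares. Some $\Omega$ satisfies both
\begin{align}
\sum_{W\text{ long}}\max_{x\in\Omega}\varphi_x(W)&\leq C\varepsilon_1N\leq\varepsilon N,\label{o1}\\
\sum_{W\text{ not long}}\ \sum_{x\in\Omega}\varphi_x(W)&\leq CN^2(M^{-1/15}+L^{-1/2})<\varepsilon cN^2,\label{o2}
\end{align}
by the choice of $\varepsilon_1$, $L$, and $N$.

Identify $\Omega$ with $\Z_N^2$ by reduction modulo $N$. Let $b_w(y)$ be the sum of $\max_{x\in\Omega}\varphi_x(W)$ over the long $W$ for which $X(W)$ has direction $w$ and $\ell_w\equiv y\pmod N$ on $X(W)$. By \eqref{o1}, Lemma \ref{lines} provides $cN^2$ points satisfying \eqref{good1} and \eqref{good2}. By \eqref{o2}, one of them also has $\sum_{W\text{ not long}}\varphi_x(W)\leq\varepsilon$.

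For this $x$, the box $B_x$ belongs to $\cB$. The numbers $\varphi_x(W)$ fall into at most $H^2$ groups with sum at most $H^{-1/2}$ each, and one further group with sum at most $13\varepsilon$. Hence $\|\cK\|_{B_x,\sigma}\leq H^2=:G'$. Since $\theta/\sigma>5$,
\[ \|\cK\|_{B_x,\theta}=\sum_W\varphi_x(W)^{\theta/\sigma}\leq H^2H^{-5/2}+13\varepsilon\leq\kappa.\qedhere \]
\end{proof}

\subsection{Iteration}
\begin{proof}[Proof of Theorem \ref{affthm}]
Let $\cB_0:=\{Q\}$ and $G_0:=\kappa$. Given $\cB_{i-1}$ and $G_{i-1}$, choose $\eta>0$ with
\[ 2nG_{i-1}\,\eta\sum_{B\in\cB_{i-1}}|B|^\sigma\leq1/i. \]
Lemma \ref{veronese} gives $t$, a number $G_i:=G'$, and a family of boxes. Lemma \ref{moment}, applied with $G_{i-1}$ and $t$, gives a family of cubes. Using the affine maps from $Q$ onto boxes which preserve the coordinate directions, place a copy of the family of cubes in each member of $\cB_{i-1}$. Then place a copy of the family of boxes in each of the resulting sets. This defines $\cB_i$.

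Let $E_0:=\bigcap_i\bigcup\cB_i$. For each $i$ it has a weighted cover of cost at most $1/i$ by convex sets of diameter $O(2^{-i})$. Hence $\lambda^\sigma_\Phi(E_0)=0$.

Suppose that $\cH^\sigma_\Phi(E_0)=0$. By compactness, $E_0$ is covered by finitely many bounded open convex sets with $\sum|W|^\sigma\leq\kappa$. Let $\cK$ be the family of their closures. Then $\|\cK\|_{Q,\theta}\leq\|\cK\|_{Q,\sigma}\leq\kappa$. The two lemmas, applied alternately, produce nested boxes $B_i\in\cB_i$ with
\[ \|\cK\|_{B_i,\sigma}\leq G_i\qquad\text{and}\qquad\|\cK\|_{B_i,\theta}\leq\kappa<1. \]
These boxes shrink to a point of $E_0$, so they eventually lie inside one member of the cover. This contradicts the last inequality. Thus $\cH^\sigma_\Phi(E_0)>0$.

Finally, let $E$ consist of disjoint translates of the sets $i^{-2}E_0$, $i\geq1$, converging to a point, together with that point. Then $E$ is compact and $\lambda^\sigma_\Phi(E)=0$. Since $2n\sigma<1$,
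\[ \cH^\sigma_\Phi(E)=\cH^\sigma_\Phi(E_0)\sum_ii^{-2n\sigma}=\infty.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{logthm}}\label{logsec}
\begin{proof}[Proof of Theorem \ref{logthm}]
It may be assumed that $E$ lies in a closed unit cube $Q$. Implicit constants may depend on $Q,\Phi,\sigma$, and $a$. Let $\Sigma$ be the compact space of nested sequences of closed dyadic subcubes of $Q$, one of each generation, and let $\pi:\Sigma\to Q$ be the limit map.

For $j\geq1$, let $\mathcal F_j$ be the finite family of unions $F$ of cylinders of generation $j$ which satisfy $\cS(\pi F)\leq C_02^{-j}$. Since $\Phi$ is Lipschitz on $Q^k$, the constant $C_0$ can be chosen so that
\begin{equation}\label{disc}
A\subset Q,\ \cS(A)\leq2^{-j}\quad\Longrightarrow\quad\pi^{-1}A\subset F\text{ for some }F\in\mathcal F_j.
\end{equation}
For real arrays $c=(c_{j,F})$, indexed by $j\geq1$ and $F\in\mathcal F_j$, define
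\[ W_i(c):=\sum_{2^{i-1}\leq j<2^i}\ \sum_{F\in\mathcal F_j}|c_{j,F}|2^{-j\sigma},\qquad\|c\|:=\Big(\sum_{i\geq1}W_i(c)^2\Big)^{1/2}. \]
Call $c$ \emph{admissible} for $X\subset\Sigma$ if $c\geq0$ and $\sum c_{j,F}\chi_F\geq1$ on $X$. Let $\operatorname{Cap}(X)$ be the infimum of $\|c\|$ over admissible $c$.

\emph{Rounding.} The first claim is that $\operatorname{Cap}(\pi^{-1}E)>0$. Let $c$ be admissible for $\pi^{-1}E$, and let $g_i$ be the part of $\sum c_{j,F}\chi_F$ with $2^{i-1}\leq j<2^i$. Every point of $\pi^{-1}E$ has $g_i\geq1/(2i^2)$ for some $i$. Each set $F$ occurring in $g_i$ is a union of cylinders of generation $2^i$, of which there are $2^{n2^i}$.

Select the pairs $(j,F)$ independently, with probability $\min(1,Ci^22^ic_{j,F})$ when $2^{i-1}\leq j<2^i$. A cylinder of generation $2^i$ on which $g_i\geq1/(2i^2)$ is left uncovered with probability at most $\exp(-C2^{i-1})$. For large $C=C(n)$, the selected sets therefore cover $\pi^{-1}E$ with probability at least $1/2$. Since $a>1$,
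\[ \E\sum_{\text{selected}}h_{\sigma,a}(\cS(\pi F))\lesssim\sum_ii^22^{(1-a)i}W_i(c)\lesssim\|c\|. \]
If the capacity vanished, $E$ would thus have covers with $\sum h_{\sigma,a}(\cS(A_i))$ arbitrarily small. For fixed $\delta$, cutting each $A_i$ into $O(\delta^{-n})$ pieces of diameter at most $\delta$ preserves this property. This would give $\cH^{\sigma,a}_\Phi(E)=0$, contrary to hypothesis.

\emph{Capacitability.} Next, $\operatorname{Cap}$ is a Choquet capacity. It is monotone. If $c$ is admissible for $X$, then $(1+\varepsilon)c$ is admissible for a neighborhood of $X$, because the sets $F$ are open. This gives continuity along decreasing sequences of compact sets.

For increasing sequences, use the argument familiar from the theory of moduli \cite{Fu}. Let $X_l\uparrow X$, with $\lim\operatorname{Cap}(X_l)<\tau<\infty$, and choose $c^l$ admissible for $X_l$ with $\|c^l\|\leq\tau$. The space of arrays of finite norm is an $\ell^2$ sum of finite-dimensional spaces, so it is reflexive. By Mazur's lemma, each $c^l$ may be replaced by a convex combination of later terms in such a way that $\sum_l\|c^{l+1}-c^l\|<\varepsilon$. The array $c^1+\sum_l|c^{l+1}-c^l|$ dominates every $c^l$, so it is admissible for $X$. Hence $\operatorname{Cap}(X)\leq\tau+\varepsilon$.

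Choquet's theorem \cite[Theorem 30.13]{K} states that the capacity of a Borel set is the supremum of the capacities of its compact subsets. There is consequently a compact $K\subset\pi^{-1}E$ with $\operatorname{Cap}(K)>0$.

\emph{Conclusion.} Consider a weighted cover of $\pi K$ by subsets $A$ of $Q$ of small diameter. Apply \eqref{disc} to each $A$, taking $2^{-j-1}<\cS(A)\leq2^{-j}$, or taking $j$ arbitrarily large if $\cS(A)=0$. The result is an array admissible for $K$. Since $\|c\|\leq\sum_iW_i(c)$, it follows that $\lambda^\sigma_\Phi(\pi K)\geq2^{-\sigma}\operatorname{Cap}(K)>0$. Now apply \eqref{GF} to $\pi K\subset E$.
\end{proof}

\section{Proof of Theorem \ref{sharpthm}}\label{sharpsec}
\subsection{A finite configuration}
Let $d$ be an even integer. Consider pairs $(x,y)$ of words of length $d+1$ in the alphabet $\{0,\ldots,d-1\}$. For $0\leq k\leq d+1$, a \emph{$k$-block} is a set of pairs obtained by fixing $x_1,\ldots,x_k$ and $y_1,\ldots,y_{d+1-k}$. Say that $(x,y)$ has a \emph{match} at $k\in\{1,\ldots,d\}$ if $x_k=y_{d+1-k}$. Let $P_d$ be the set of pairs with at least $d/4$ matches.

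For each such $k$ there are $d^d$ $k$-blocks with a match at $k$. Giving each of them weight $4/d$ covers $P_d$ with total weight $4d^d$. These blocks are essentially the rectangles of \cite{PT}. The lower bound needed here must allow all other blocks as well.

\begin{lemma}\label{blocks}
No family $\mathcal R$ of at most $d^{d+1}/20$ blocks covers $P_d$.
\end{lemma}
\begin{proof}
Construct a random pair as follows. Choose $y$ and $x_{d+1}$ uniformly and independently, and then choose $x_1,\ldots,x_d$ in turn.

At step $k$, put $u:=(x_1,\ldots,x_{k-1},y_1,\ldots,y_{d-k})$, so that a $k$-block is specified by a triple $(u,y_{d+1-k},x_k)$. Let $D_u$ be the set of letters $i$ with $(u,i,i)\in\mathcal R$. Fix a set $T_u\supset D_u$ of $\max(|D_u|,d/2)$ letters. If $y_{d+1-k}\notin T_u$, set $x_k:=y_{d+1-k}$. Otherwise choose $x_k$ uniformly in $T_u$.

This transition is doubly stochastic, so $(x_1,\ldots,x_k,y_1,\ldots,y_{d-k})$ is uniformly distributed for every $0\leq k\leq d$. It follows that each block of $\mathcal R$ contains $(x,y)$ with probability at most $2d^{-d-1}$. The pair is therefore covered with probability at most $1/10$. On the other hand, the expected number of matches is at least
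\[ d/2-|\mathcal R|d^{-d}\geq9d/20, \]
so $(x,y)\in P_d$ with probability at least $1/5$.
\end{proof}

\subsection{Construction of the set}
\begin{proof}[Proof of Theorem \ref{sharpthm}]
Choose even integers $d_1,d_2,\ldots$, each very large in terms of $\sigma$ and all earlier choices. At stage $i$, write $d:=d_i$ and $b:=d^{4/\sigma}$. Associate to a word $x_1\cdots x_k$ the interval
\[ \sum_{j\leq k}(x_j/d)b^{1-j}+[0,b^{-k}]. \]
The intervals of its one-letter extensions lie inside it and are separated by at least $b^{-k}/(2d)$. In this way $P_d$ becomes a union of squares in $[0,1]^2$.

Starting from $K_0:=[0,1]^2$, obtain $K_i$ by placing a scaled copy of this union in each square of $K_{i-1}$. If the squares of $K_{i-1}$ have side $\delta_{i-1}$, then each block of stage $i$ lies in a rectangle of area
\[ r_i:=\delta_{i-1}^2b^{-d-1},\qquad\text{and}\qquad\log(1/r_i)\approx d\log d. \]

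Next let $Z_0:=[0,1]$ and $r_0:=1$. Obtain $Z_i$ by cutting each interval of $Z_{i-1}$ into $m_i$ equal parts of length $s_i:=r_{i-1}/m_i$, and keeping the initial closed interval of length $r_i$ of each part. Choose $m_i$ so that
\[ M_i:=m_1\cdots m_i\approx r_i^{-\sigma}d^{-d}/\log d. \]
Since $r_i^{-\sigma}\geq d^{4d}$ and $\sigma<1$, this is possible with $m_i\geq2$ and $s_i\geq2r_i$. The natural probability measure $\nu$ on $Z:=\bigcap Z_i$ satisfies
\begin{equation}\label{nu}
\nu(I)\lesssim M_i^{-1}\min(1,s/r_i)
\end{equation}
for every interval $I$ of length $s\in[s_{i+1},s_i)$.

Set $E:=(\bigcap K_i)\times Z$. Products of matched blocks with intervals of $Z_i$ give a weighted cover of $E$ for which $\sum c_j\cS(A_j)^\sigma$ is $\lesssim d^dM_ir_i^\sigma\approx1/\log d$ times the number of squares in $K_{i-1}$. This tends to zero if the $d_i$ grow fast enough, and so do the diameters. Hence $\lambda^\sigma_\Phi(E)=0$.

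Fix $a<1$ and write $h:=h_{\sigma,a}$. Suppose that $\cH^{\sigma,a}_\Phi(E)=0$. Then $E$ has finite open covers by sets $U$, with numbers $s(U)\geq\cS(U)$ in $(0,s_1)$, for which $\sum h(s(U))$ is arbitrarily small. Assign $U$ to stage $i$ when $s:=s(U)\in[s_{i+1},s_i)$.

In any one square of $K_{i-1}$, the pairs in $P_d$ whose squares meet the planar projection of $U$ can be covered by at most
\[ n(U):=2\max(1,s/r_i)^{\sigma/2} \]
blocks. To see this, let $k$ and $l$ be the lengths of the longest common prefixes of their first and second words. If $k+l\geq d+1$, one block suffices. Otherwise put $j:=d+1-k-l\geq1$; then $d^j$ blocks suffice. Both $x_{k+1}$ and $y_{l+1}$ are nonconstant on these pairs, so some two pairs differ in both letters. Therefore
\[ s\geq\frac{r_ib^j}{4d^2}\geq\frac{r_ib^{j/2}}4, \]
which gives $d^j\leq n(U)$.

For $z\in Z$, let $Y(z)$ be the sum of $n(U)d^{-d-1}$ over those $U$ which meet the horizontal plane at height $z$, where $d$ refers to the stage of $U$. Since $a<1$,
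\[ M_i^{-1}d^{-d-1}\approx h(r_i)\frac{(d\log d)^a\log d}{d}\lesssim h(r_i). \]
Moreover $h(r_i)\min(1,s/r_i)\max(1,s/r_i)^{\sigma/2}\lesssim h(s)$. So \eqref{nu} gives
\[ \int Y\,d\nu\lesssim\sum_Uh(s(U)), \]
and for a suitable cover some $z\in Z$ has $Y(z)<1/20$.

Lemma \ref{blocks} now permits the choice of nested squares, one from each $K_i$, such that the $i$-th square avoids the projection of every $U$ of stage $i$ which meets height $z$. Their common point, paired with $z$, is an uncovered point of $E$. This contradiction shows that $\cH^{\sigma,a}_\Phi(E)>0$ for all $a<1$. Comparing $a$ with a larger exponent below $1$ shows that the measure is infinite.
\end{proof}

\section{Consequences for Radon-like operators}\label{radonsec}
For a finite Borel measure $\mu$ on $\R^n$, consider the operator
\[ T_\mu f(x',x):=\int f(t,x'+t\cdot x)\,d\mu(t),\qquad(x',x)\in\R\times\R^n. \]
Write $|F|_\mu$ for the product of $\mu$ and Lebesgue measure on $\R^n\times\R$. Say that a Borel set $E$ \emph{admits the exponent $\sigma$} if it carries a nonzero $\mu$ such that
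\begin{equation}\label{radon}
\int(T_\mu\chi_F)^{n+1+1/\sigma}\,dx'\,dx\lesssim|F|_\mu^{n+1}\qquad\text{for all Borel sets }F.
\end{equation}

\begin{corollary}
Let $\Phi$ be given by \eqref{aff}. A Borel set $E$ admits the exponent $\sigma$ if $\cH^{\sigma,a}_\Phi(E)>0$ for some $a>1$, and only if $\cH^\sigma_\Phi(E)>0$. For $n$ and $\sigma$ as in Theorem \ref{affthm}, the latter condition is not sufficient.
\end{corollary}
\begin{proof}
By Theorems \ref{affthm} and \ref{logthm}, it is enough to check that \eqref{radon} holds exactly when a multiple of $\mu$ is $\sigma$-Frostman. The argument is that of \cite{G}.

If $\mu$ is $\sigma$-Frostman, then \cite[Theorem 2]{G} gives
\[ \mu(A)^{n+1+1/\sigma}\lesssim\int_{A^{n+1}}|\Phi|\,d\mu^{n+1} \]
for all Borel $A$. Take $A=\{t:(t,x'+t\cdot x)\in F\}$ and integrate in $(x',x)$. The linear map $(x',x)\mapsto(x'+t_j\cdot x)_{j=0}^n$ has Jacobian $|\Phi(t_0,\ldots,t_n)|$, so \eqref{radon} follows.

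Conversely, let $R$ be a box of positive volume and take $F:=R\times[-1,1]$. Then $T_\mu\chi_F\geq\mu(R)$ on a set of measure $\gtrsim1/|R|$, and \eqref{radon} gives $\mu(R)\lesssim|R|^\sigma$.
\end{proof}

\end{document}
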